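\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{introgood}{Theorem \ref{good}}
\newtheorem*{intromain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Closed fibers and h-regular CW-complexes]{Closed fibers, finite spaces and h-regular CW-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barmak and Minian that a finite h-regular CW-complex is weak homotopy equivalent to its face poset. Maps into the poset are lifted to the complex one closed cell at a time, by means of the Tietze extension theorem. No local-to-global theorem for weak equivalences is used. McCord's equivalence between a finite space and its order complex comes out of the same argument.
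\end{abstract}

\maketitle

\section{Introduction}

In 1966 McCord \cite{Mcc} showed that finite topological spaces and compact polyhedra have the same weak homotopy types. He constructed a weak homotopy equivalence $|\K(X)|\to X$ from the order complex of any finite $T_0$-space $X$, and deduced that a finite simplicial complex is weak homotopy equivalent to its poset of simplices. Barmak and Minian \cite[Theorem 4.7]{BM} extended the second statement to the finite CW-complexes whose closed cells are contractible subcomplexes, which they called \textit{h-regular}. This article gives a simpler proof of their theorem, in the following form.

\begin{intromain}
For every finite h-regular complex $K$ there is a weak homotopy equivalence $K\to\X(K)$ to its face poset. It restricts to a weak homotopy equivalence $L\to\X(L)$ on each subcomplex $L$.
\end{intromain}

The proof in \cite{BM} builds a map by recursion over the skeleta. A second induction shows that the preimages of the minimal open sets are open and contractible. The conclusion is then drawn from McCord's local-to-global theorem \cite[Theorem 6]{Mcc}, which does the work of comparing homotopy groups. One can also use the carrier lemma \cite{LW,Wal} to construct maps between $K$ and $|\K(\X(K))|$ and homotopies for the two composites. De Silva \cite{dS} has recently developed this method for a class of spaces which includes the finite h-regular complexes. It leads to the order complex, and McCord's equivalence is still needed to reach the finite space.

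We work with the closures $F_x$ of the points of a finite space instead of its minimal open sets, and prove the following criterion directly.

\begin{introgood}
Let $p:Y\to X$ be a map to a finite $T_0$-space. If $p^{-1}(F_x)$ is a contractible finite CW-complex for every $x\in X$, then $p$ is a weak homotopy equivalence.
\end{introgood}

The reason is that any map $\varphi$ from a compact Hausdorff space to $X$ has a lift $g$ with $pg\ge\varphi$, obtained by one extension for each point of $X$, and comparable maps are homotopic. The hypothesis is immediate for the map that sends a point of $K$ to its cell, because the preimages in question are the closed cells. It is also immediate for McCord's map, where they are cones. Theorem \ref{main} follows by putting these two cases together. Thus a single induction replaces both the analysis of open preimages and the local-to-global theorem. The one further ingredient is the textbook fact that a finite CW-complex is a Euclidean neighborhood retract. We include its short proof in an appendix, so that the whole argument can be checked starting from the theorems of Tietze and Urysohn.

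Several of the ideas have precedents. The induction in Lemma \ref{lift} is that of Nag\'orko's carrier theorem for closed covers by absolute extensors \cite{Nag}. We index it by a poset, so that nothing is required of the intersections of closed cells. Lifts along McCord's map were studied by Kong and Khalimsky \cite{KK} and by Wofsey \cite{Wof} (see also \cite{BG}). The order complex serves as a bridge between a poset and its opposite in \cite{dS}, as it does here. Our contribution is to apply the extension argument to the closed cover determined by an \textit{arbitrary} map into the finite space. This compares the homotopy groups of $K$ with those of the finite space at once.

\section{Preliminaries}

We follow the notation of \cite{BM}. Maps are continuous, contractible spaces are non-empty, and $I=[0,1]$. A finite $T_0$-space $X$ is identified with a finite poset whose open sets are the down-sets. We write
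$$U_x=\{y\ |\ y\le x\},\qquad F_x=\{y\ |\ y\ge x\}.$$
The set $F_x$ is the closure of $x$, and every closed set is a finite union of such sets. Hence a function $p$ into $X$ is continuous if every $p^{-1}(F_x)$ is closed. The space with the reverse order is denoted by $X^{\op}$. In $X^{\op}$ the closure of $x$ is $U_x$.

The \textit{order complex} $\K(X)=\K(X^{\op})$ has the non-empty chains of $X$ as simplices. The \textit{support} of a point of $|\K(X)|$ is the chain of vertices at which its barycentric coordinates are positive.

A map is a \textit{weak homotopy equivalence} if it induces bijections on $\pi_n$ for all $n\ge0$ and all base points. We need two well-known lemmas. The first goes back to \cite{Mcc,Sto}.

\begin{lemma}\label{order}
Let $u,v:Z\to X$ be maps from any space to a finite $T_0$-space. If $u\le v$ pointwise, then $u$ and $v$ are homotopic relative to the set where they agree.
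\end{lemma}

\begin{proof}
Put $H(z,t)=u(z)$ for $t<1$ and $H(z,1)=v(z)$. If $U\subseteq X$ is open, then $v^{-1}(U)\subseteq u^{-1}(U)$, so $H^{-1}(U)=(u^{-1}(U)\times[0,1))\cup(v^{-1}(U)\times I)$ is open.
\end{proof}

\begin{lemma}\label{tietze}
Let $C$ be a contractible finite CW-complex and let $A$ be a closed subset of a compact Hausdorff space $Z$. Then every map $A\to C$ extends to $Z$.
\end{lemma}

\begin{proof}
Embed $C$ in some $\R^N$ with a retraction $r:O\to C$ of an open neighborhood (\cite[Corollary A.10]{Hat}, or Proposition \ref{enr} below). By Tietze's theorem the given map extends to $G:Z\to\R^N$. By Urysohn's lemma there is a map $\lambda:Z\to I$ which equals $1$ on $A$ and has closed support inside $G^{-1}(O)$. Let $H:C\times I\to C$ be a homotopy from a constant $y_0$ to the identity. The extension is $H(rG(z),\lambda(z))$ on $G^{-1}(O)$ and $y_0$ outside the support of $\lambda$.
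\end{proof}

\section{Closed fibers and liftings}

\begin{defi}
Let $p:Y\to X$ be a map to a finite $T_0$-space. The subspaces $p^{-1}(F_x)$ are the \textit{closed fibers} of $p$. We call $p$ \textit{good} if each of them is a contractible finite CW-complex.
\end{defi}

\begin{lemma}\label{lift}
Let $p:Y\to X$ be good, let $A$ be a closed subset of a compact Hausdorff space $Z$, and let $\varphi:Z\to X$ be a map. Then every map $g:A\to Y$ with $pg\ge\varphi|_A$ extends to a map $g:Z\to Y$ with $pg\ge\varphi$.
\end{lemma}

\begin{proof}
List the points of $X$ as $x_1,\dots,x_m$ in such a way that $F_{x_i}\subseteq\{x_1,\dots,x_i\}$. The sets $Z_i=\varphi^{-1}(F_{x_i})$ are closed and cover $Z$.

Suppose that $g$ is defined and satisfies $pg\ge\varphi$ on the closed set $B=A\cup Z_1\cup\dots\cup Z_{i-1}$. On $B\cap Z_i$ we have $pg\ge\varphi\ge x_i$, so $g$ maps $B\cap Z_i$ into $p^{-1}(F_{x_i})$. By Lemma \ref{tietze} this restriction extends to a map $Z_i\to p^{-1}(F_{x_i})$, which we paste with $g$. At a new point $z\in Z_i\smallsetminus B$ we have $\varphi(z)=x_i\le pg(z)$. Thus the inequality holds on $B\cup Z_i$, and after $m$ steps we are done.
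\end{proof}

\begin{theorem}\label{good}
Every good map $p:Y\to X$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
If $X$ is non-empty, so is $Y$. Fix $y_0\in Y$ and $n\ge0$, and consider $p_*:\pi_n(Y,y_0)\to\pi_n(X,p(y_0))$.

Given a based map $\varphi:S^n\to X$, Lemma \ref{lift} with $A=\{*\}$ provides a based map $g:S^n\to Y$ with $pg\ge\varphi$. By Lemma \ref{order}, $p_*[g]=[\varphi]$. Hence $p_*$ is surjective.

Now let $g_0,g_1:S^n\to Y$ be based maps and let $\varphi:S^n\times I\to X$ be a based homotopy from $pg_0$ to $pg_1$. Together with the constant $y_0$, the maps $g_0$ and $g_1$ define a map $g$ on $A=(S^n\times\{0,1\})\cup(\{*\}\times I)$ with $pg=\varphi|_A$. Lemma \ref{lift} extends it to a based homotopy from $g_0$ to $g_1$. Hence $p_*$ is injective.
\end{proof}

\begin{example}\label{mccord}
For a finite $T_0$-space $X$, let $\mu:|\K(X)|\to X$ send a point to the minimum of its support. Then $\mu^{-1}(F_x)=|\K(F_x)|$ is a subcomplex, and it is a cone with apex $x$. So $\mu$ is continuous and good, and we recover McCord's equivalence. The same construction for $X^{\op}$ gives a good map $\nu:|\K(X)|\to X^{\op}$, which sends a point to the maximum of its support.
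\end{example}

\section{h-regular complexes}

\begin{defi}[\cite{BM}]
A CW-complex $K$ is \textit{h-regular} if the closure $\overline e$ of each cell $e$ is a contractible subcomplex. Its \textit{face poset} $\X(K)$ is the set of its cells, with $e\le e'$ when $e\subseteq\overline{e'}$.
\end{defi}

Subcomplexes of h-regular complexes are clearly h-regular. The definition is also stated in \cite{BM} by asking that the closed cells be subcomplexes and that each attaching map be a homotopy equivalence onto its image. Such complexes satisfy the definition above, since $\overline e$ is then the mapping cone of a homotopy equivalence and is therefore contractible.

\begin{theorem}\label{main}
For every finite h-regular complex $K$ there is a weak homotopy equivalence $f:K\to\X(K)$. It restricts to a weak homotopy equivalence $L\to\X(L)$ on each subcomplex $L$.
\end{theorem}

\begin{proof}
Let $X=\X(K)$, and let $c:K\to X^{\op}$ send each point to the open cell that contains it. The closure of $e$ in $X^{\op}$ is $U_e$, and $c^{-1}(U_e)=\overline e$ because $\overline e$ is a subcomplex. So $c$ is continuous and good. By Theorem \ref{good} and Example \ref{mccord}, the three maps
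$$K\xrightarrow{\ c\ }X^{\op}\xleftarrow{\ \nu\ }|\K(X)|\xrightarrow{\ \mu\ }X$$
are weak homotopy equivalences.

Apply Lemma \ref{lift} with $p=\nu$, $\varphi=c$ and $A=\emptyset$. We obtain $h:K\to|\K(X)|$ with $\nu h\ge c$ in $X^{\op}$. By Lemma \ref{order}, $\nu h$ is homotopic to $c$. Hence $h$ is a weak homotopy equivalence, and so is $f=\mu h$.

In the order of $X$ the inequality reads $\nu h\le c$. It shows that $h$ maps any subcomplex $L$ into $|\K(\X(L))|$. The restriction $h|_L$ satisfies the same inequality, so the argument just given applies to it, and $f|_L:L\to\X(L)$ is a weak homotopy equivalence.
\end{proof}

The choices made in the construction do not matter. In particular, the next corollary applies to the map $f_K$ defined in \cite{BM}.

\begin{coro}
Let $K$ be a finite h-regular complex. Any map $f':K\to\X(K)$ with $f'(\overline e)\subseteq U_e$ for all cells $e$ is a weak homotopy equivalence.
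\end{coro}

\begin{proof}
The map $f$ of Theorem \ref{main} also sends $\overline e$ into $\X(\overline e)=U_e$. The usual carrier argument gives a homotopy from $f$ to $f'$ that sends each $\overline e\times I$ into $U_e$. Indeed, suppose it is defined on the $(n-1)$-skeleton and let $e$ be an $n$-cell. Through the characteristic map of $e$, the homotopy is prescribed on the boundary of $D^n\times I$, with values in $U_e$. This space has a maximum, so it is contractible by Lemma \ref{order}, and the map extends over $D^n\times I$.
\end{proof}

We close with the application to collapses \cite[Theorem 4.9]{BM}; the deduction is the one given there. The \textit{link} of a point of a finite $T_0$-space is the subspace of the other points comparable with it. A \textit{$\gamma$-collapse} is a sequence of removals of points, each of which has a homotopically trivial link at the moment it is removed.

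\begin{coro}
If a finite h-regular complex $K$ collapses to a subcomplex $L$, then $\X(K)$ $\gamma$-collapses to $\X(L)$.
\end{coro}

\begin{proof}
It suffices to treat an elementary collapse, $K=L\cup e^n\cup e^{n+1}$. The link of $e^n$ has maximum $e^{n+1}$, so it is contractible. After removing $e^n$, the link of $e^{n+1}$ is $\X(M)$, where $M=L\cap\overline{e^{n+1}}$. The collapse restricts to a deformation retraction of $\overline{e^{n+1}}$ onto $M$. Hence $M$ is contractible, and $\X(M)$ is homotopically trivial by Theorem \ref{main}.
\end{proof}

\appendix
\section{Neighborhood retracts}

The following classical fact was quoted in Lemma \ref{tietze}. The proof is a version of the standard argument for adjunction spaces, and is included only for completeness.

\begin{prop}\label{enr}
Every finite CW-complex $C$ embeds in a Euclidean space as a retract of an open neighborhood.
\end{prop}

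\begin{proof}
This is clear in dimension $0$. Otherwise write $C=L\cup e^n$, where $e^n$ is a cell of top dimension with characteristic map $\psi:D^n\to C$. By induction on the number of cells, $L\subseteq\R^N$ and there is a retraction $r:O\to L$ of an open neighborhood. Extend the attaching map to $a:D^n\to\R^N$, and let $q:D^n\to D^n/S^{n-1}=S^n$ be the quotient map. Embed $C$ in $\R^N\times S^n$ by $y\mapsto(y,*)$ on $L$ and $\psi(u)\mapsto(a(u),q(u))$. Since $S^n$ is a retract of $\R^{n+1}\smallsetminus\{0\}$, it is enough to retract an open subset of $\R^N\times S^n$ onto $C$.

For $(y,u)\in\R^N\times D^n$ put $s=1-|u|$ and $d=|y-a(u)|$, and write $\hat u=u/|u|$ if $u\ne0$. Choose $0<\delta<\varepsilon<1$ so that $O$ contains the $3\varepsilon$-neighborhood of $L$, and so that $|a(\hat u)-a(u)|<\varepsilon$ when $s<\delta$. On the open set
$$W=\{d<s\}\cup\{s<\delta,\ \operatorname{dist}(y,L)<\varepsilon\}$$
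define
$$\rho(y,u)=\begin{cases}\psi\big(u/(1-d)\big)&\text{if } d\le s,\\ r(y+v)&\text{if } d\ge s,\end{cases}$$
where $v=\frac sd(a(\hat u)-y)$ for $d>0$ and $v=0$ for $d=0$. In the second case $|v|\le|a(\hat u)-a(u)|+s<2\varepsilon$. This shows that $y+v\in O$, and also that $v$ is continuous where $d=s=0$. Both formulas give $\psi(\hat u)$ when $d=s$, so $\rho:W\to C$ is continuous.

When $s=0$, neither membership in $W$ nor the value $\rho(y,u)=r(y)$ depends on $u$. As $1\times q$ is a quotient map, $\rho$ descends to the open neighborhood $(1\times q)(W)$ of $C$. It is a retraction, since $\rho(a(u),u)=\psi(u)$ and $r$ fixes $L$.
\end{proof}

\end{document}
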